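# The Cube Method under Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a cube method for experiments in which outcomes depend on the assignments of several units. The design leaves every exposure probability exactly unchanged, so the Horvitz–Thompson estimator stays unbiased. In every draw, it nearly balances $p$ arbitrary, possibly nonlinear, functions of the local assignments. With no assumption on the covariates, the unadjusted estimator is as precise as the best regression-adjusted estimator, up to a finite-sample remainder that is optimal in general within a logarithmic factor. For networks of bounded degree and $p=o(n/\log n)$, a variant with the same unbiasedness and balance satisfies a design-based central limit theorem and yields valid confidence intervals.

## 1 Introduction

Experimenters with baseline data want to compare groups that look alike on those data. Davezies, Hollard and Vergara Merino (2024, hereafter DHV) propose to do this with the cube method of Deville and Tillé (2004). It balances many covariates while respecting each unit's treatment probability. Their analysis assumes that a unit's outcome depends only on its own treatment.

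This assumption fails in households, social networks and marketplaces. Units are then compared across *exposures*, such as "treated, with at least one treated neighbor", and two difficulties arise. The balancing constraints become nonlinear in the assignment. In addition, unbiasedness depends on joint assignment probabilities, which balancing alters. A design that pairs two similar neighbors, for instance, never treats both.

We remove both difficulties. We split the $n$ random assignments into $\chi$ classes so that no unit depends on two assignments of the same class. Each step of our flight phase moves the probabilities of one class only. Along such a step the constraints are linear, and every exposure probability is a martingale. The step is also nearly uncorrelated across coordinates, which controls the part of the outcomes that covariates do not explain.

The paper adds to three lines of work. First, it contributes to experimental design under interference. Jagadeesan, Pillai and Volfovsky (2020) balance exposures through quasi-colorings, and Thiyageswaran et al. (2026) adapt the Gram–Schmidt walk to interference and homophily. Yuan, Li and Li (2026) and Zhang, Wei and Liu (2026) develop asymptotic theory for rerandomization, which conditions on balance and so changes exposure probabilities in general. To our knowledge, ours is the first design that keeps all these probabilities and guarantees balance in every draw.

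Second, we determine how much regression adjustment a design can replace. Adjustment under interference is studied by Lu, Wang and Zhang (2024), Gao and Ding (2025) and, for many covariates, Yu, Zhao and Liu (2026). Without interference, Harshaw et al. (2024) and Cytrynbaum (2026) show that design can mimic it. We prove a finite-sample oracle inequality under interference, for arbitrary covariates. A lower bound shows that the order $n/\chi$ for the number of covariates cannot be improved in general.

Third, we provide inference. DHV obtain asymptotic normality for fixed $p$ from a linear outcome model and a conjecture on the design. Chatterjee, Dey and Goswami (2023) prove a central limit theorem for the Gram–Schmidt walk without interference. Our theorem allows interference and nearly linearly many covariates, and it uses neither an outcome model nor a conjecture.

Section 2 gives the framework and Section 3 the algorithms. Section 4 states the results, and Section 5 discusses their scope. Proofs are in the appendices.

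## 2 Setup

### 2.1 Assignment Design and Interference

There are $N$ units and $n$ binary *coins* $D=(D_1,\dots,D_n)$. A coin may be the treatment of a unit or of a cluster, or one factor of a treatment. Potential outcomes and covariates are fixed. The *reference design* $\mu$ draws the coins independently, with probabilities $\pi_j\in(0,1)$ that may depend on covariates. We write $v_j=\pi_j(1-\pi_j)$.

**Assumption 1.** *The outcome $Y_i(D)$ depends only on the coins in a known set $\mathcal N_i$, with $|\mathcal N_i|\le k$. The coins are partitioned into classes $I_1,\dots,I_\chi$, and no $\mathcal N_i$ contains two coins of the same class.*

| Experiment | $\chi$ | $k$ |
|---|---|---|
| No interference | $1$ | $1$ |
| Households of size $m$ | $m$ | $m$ |
| Neighborhood interference, maximal degree $\Delta$ | $\le\Delta^2+1$ | $\Delta+1$ |
| Buyer–seller pairs, each depending on its two members' coins | $2$ | $2$ |
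| $K$ binary factors per unit | $K$ | $K$ |

### 2.2 Parameters of Interest and Estimators

Let $w_i(D)$ be known weights that depend only on the coins in $\mathcal N_i$. We consider
$$\widehat\theta=\frac{G(D)}N,\qquad G=\sum_{i=1}^N g_i,\qquad g_i=w_iY_i,\qquad \theta=\mathbb E_\mu\widehat\theta .$$
For an exposure $E_i$ determined by these coins, the weights
$$w_i=\frac{\mathbb 1\{E_i=e\}}{\mathbb P_\mu(E_i=e)}-\frac{\mathbb 1\{E_i=e'\}}{\mathbb P_\mu(E_i=e')}$$
give the Horvitz–Thompson estimator of Aronow and Samii (2017). Direct, spillover and total effects are special cases.

### 2.3 Balancing Constraints

The researcher chooses known functions $f_i(D)\in\mathbb R^p$, $p\ge1$, of the coins in $\mathcal N_i$. She wants $F=\sum_i f_i$ to be close to $\mathbb E_\mu F$. For instance, $f_i=X_i\mathbb 1\{E_i=e\}/\mathbb P_\mu(E_i=e)$ balances the covariates $X_i$ in exposure group $e$. We make no other assumption on $F$.

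Under $\mu$, regression adjustment replaces $G$ by $G-\beta'(F-\mathbb E_\mu F)$. Our benchmark is the variance attained by the best $\beta$, which depends on unobserved outcomes:
$$V^*=\min_{\beta\in\mathbb R^p}\mathbb V_\mu(G-\beta'F).$$

We extend a function $f$ on $\{0,1\}^n$ to $x\in[0,1]^n$ by $f(x)=\mathbb E_xf$, the expectation under independent coins with probabilities $x$. This extension is multilinear, and $\partial_jf$ is the effect of switching coin $j$. The *sensitivity* of $f$ is
$$L(f)=\max_{j,x}|\partial_jf(x)|.$$

**Definition 1.** *A function is admissible if it is affine in the coordinates of each class when the other classes are held fixed.*

Under Assumption 1, $G$ and the components of $F$ are admissible and have degree at most $k$.

## 3 The Cube Method under Interference

### 3.1 Flight and Landing Phases

The design $\Pi_1$ starts from $x=\pi$. Call coin $j$ *unassigned* if $0<x_j<1$.

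*Flight phase.* Choose a class with the most unassigned coins. Let $U$ be the set of these coins and $m=|U|$. If $m<2p$, go to the landing phase. Otherwise perform the following steps and repeat.

1. Let $A$ be the $m\times p$ matrix with rows $\partial_jF(x)'$, $j\in U$. Find a matrix $\Omega$ with
$$\Omega\succeq0,\qquad \operatorname{tr}\Omega=1,\qquad \Omega A=0,\qquad \Omega\preceq\frac{m}{m-p}\operatorname{diag}\Omega. \tag{1}$$
This semidefinite program is always feasible (Lemma B.1).
2. Write $\Omega=\sum_qu_qu_q'$ with $u_q\ne0$, and extend each $u_q$ by zeros outside $U$. Let $\lambda_q^\pm>0$ be the largest numbers such that $x\pm\lambda_q^\pm u_q$ is in the cube.
3. Draw $q$ with probability proportional to $1/(\lambda_q^+\lambda_q^-)$. Move to $x+\lambda_q^+u_q$ with probability $\lambda_q^-/(\lambda_q^++\lambda_q^-)$, and to $x-\lambda_q^-u_q$ otherwise.

*Landing phase.* Draw the remaining coins independently with their current probabilities.

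Given $q$, a move has mean zero and covariance $\lambda_q^+\lambda_q^-u_qu_q'$. Its overall covariance is therefore proportional to $\Omega$. Each move assigns at least one coin, so there are at most $n$ moves, and there is no tuning parameter.

The move along $u_q$ is that of Deville and Tillé (2004). Condition (1) is the sub-isotropy condition that Bansal and Garg (2017) and Bansal (2019) use for linear constraints. Moving along well-chosen directions of a multilinear extension recalls pipage rounding (Ageev and Sviridenko, 2004).

### 3.2 A Preliminary Phase

To obtain a Gaussian limit, the design $\Pi_2$ first assigns most coins independently and corrects their imbalance on a small reserve. For $n\ge3$ and $p\log n<n$, set
$$\delta=(p\log n/n)^{1/4},\qquad \eta=\delta^3/\log n,\qquad\text{so that }p/\eta=\delta n.$$
Let $T_j$ consist of $j$ and all coins that share some $\mathcal N_i$ with $j$. For $z\in\{0,1\}^n$, let $z^{(c)}$ equal $z$ on the classes before $c$ and $\pi$ elsewhere. For $j\in I_c$, put
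$$a_j(z)=\partial_jF(z^{(c)}),\qquad M_j=v_j\mathbb E_\mu[a_ja_j'].$$

We define nonrandom weights $\omega_j\in[0,1]$ class by class. A coin $j\in I_c$ gets weight zero if $T_j$ contains a coin of an earlier class with weight below one. The other coins of $I_c$ get the weights of Lemma B.2. At most $p/\eta$ of those are below one, and
$$\omega_j\operatorname{tr}(H_c^+M_j)\le\eta,\qquad H_c=\sum_{j\in I_c}\omega_jM_j, \tag{2}$$
where $^+$ denotes the pseudo-inverse. Let $J=\{j:\omega_j=1\}$.

Draw $Z\sim\mu$. Independently, put each coin in a *reserve* $Q$ with probability $\delta$. Start from $x=\pi$ and, for $c=1,\dots,\chi$, proceed as follows.

1. Compute $\tilde a_j=\partial_jF(x)$ for $j\in I_c$, and $\widehat H_c=\sum_{l\in Q\cap I_c}\omega_lv_l\tilde a_l\tilde a_l'$.
2. For each $j\in(J\setminus Q)\cap I_c$ in turn, with $e_j$ the coordinate vectors, let
$$u^j=e_j-\sum_{l\in Q\cap I_c}\kappa_{lj}e_l,\qquad \kappa_{lj}=\omega_lv_l\,\tilde a_l'\widehat H_c^+\tilde a_j.$$
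*Abort* the preliminary phase if $\tilde a_j$ is outside the range of $\widehat H_c$, or if $x+(1-\pi_j)u^j$ or $x-\pi_ju^j$ is outside the cube. Otherwise move to $x+(Z_j-\pi_j)u^j$.

When this phase ends or aborts, run the flight and landing phases from the current $x$. The directions $u^j$ are least-squares directions like those of the Gram–Schmidt walk (Bansal et al., 2019).

## 4 Statistical Properties

### 4.1 Balancing Approximations

**Proposition 1 (Exact Exposure Probabilities and Balance).** *Suppose Assumption 1 holds. Under $\Pi_1$ and under $\Pi_2$:*

*(i) Any set of coins with at most one coin per class has the same joint law as under $\mu$. In particular, all exposure probabilities are unchanged and $\mathbb E\widehat\theta=\theta$.*

*(ii) In every draw, $|F_r(D)-\mathbb E_\mu F_r|\le2\chi p\,L(F_r)$ for $r=1,\dots,p$.*

Consider a network of maximal degree $\Delta$, and let $F$ count the units in $p$ exposure groups. Every group size is then within $2p(\Delta^2+1)(\Delta+1)$ of its mean, however large the network. This is an analogue of complete randomization for exposures.

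### 4.2 Variance Reduction

**Proposition 2 (Oracle Inequalities).** *Suppose Assumption 1 holds. Let $\beta\in\mathbb R^p$, $R=G-\beta'F$, $L=L(G)$ and $\ell=1+\max\{0,\log(n/(2\chi p))\}$.*

*(i) For every $\varepsilon\in(0,1]$,*
$$\mathbb V_{\Pi_1}(G)\le(1+\varepsilon)^k\,\mathbb V_\mu(R)+\frac{\chi pL^2}{\varepsilon}.$$
*In particular, $\mathbb V_{\Pi_1}(G)\le V^*+\frac32L^2\sqrt{k\chi pn}$ whenever $k\chi p\le n$.*

*(ii) Whatever the value of $k$,*
$$\mathbb V_{\Pi_1}(G)\le\mathbb V_\mu(R)+\frac{\chi p}2\left(L^2+\ell\,L(R)^2\right).$$

*(iii) Suppose that, whenever $\mathcal N_i$ and $\mathcal N_{i'}$ intersect, their union has at most one coin per class. Then*
$$\mathbb V_{\Pi_1}(G)\le V^*+\frac{\chi p}2(1+\ell)L^2.$$

The condition in (iii) is automatic for households. On any network it can be met by using more classes. The variance under $\mu$ can be as large as $nL^2/4$, and the remainder in (iii) is negligible on that scale as soon as $p=o(n/\chi)$. Parts (i) and (iii) involve neither the norms nor the leverages of the covariates.

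**Proposition 3 (Lower Bound).** *Let $n=N$ units live in households of size $\chi$, with $\pi_j=1/2$, $\mathcal N_i$ the household of $i$, and direct-effect weights $w_i=4D_i-2$. For each $p\le n/\chi$ there is an $F$ with the following property. For every design under which $\widehat\theta$ is unbiased for all potential outcomes, there are outcomes with $|Y_i|\le1$ such that*
$$V^*=0,\qquad L(G)=4,\qquad \mathbb V(G)\ge\frac{\chi p}4L(G)^2.$$

Part (iii) above is thus optimal up to the factor $2(1+\ell)$, and $p=o(n/\chi)$ is necessary. When covariates explain the outcomes fully, part (ii) is optimal up to a factor of two.

These bounds also give efficiency in a superpopulation. Suppose the functions $g_i$ are random, bounded and independent across units, with means $\bar g_i$, and let $\bar G=\sum_i\bar g_i$. Given $D$, the deviations $g_i-\bar g_i$ are independent and centered. Every design that keeps the law of each $\mathcal N_i$ therefore satisfies
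$$\mathbb E\,\mathbb V_\Pi(G)=\mathbb V_\Pi(\bar G)+\sum_i\mathbb E\,\mathbb V_\mu(g_i-\bar g_i).$$
The last sum is a floor common to all these designs, of the kind found by Godambe and Joshi (1965). The design $\Pi_1$ attains it, up to the remainder in Proposition 2 and the approximation error $\min_\beta\mathbb V_\mu(\bar G-\beta'F)$.

### 4.3 Inference

**Assumption 2.** *There is a constant $d\ge2$ such that $\chi\le d$, $|g_i|\le d$, $\pi_j\in[1/d,1-1/d]$, and each coin belongs to at most $d$ of the sets $\mathcal N_i$.*

This assumption places no restriction on the values of the covariates. Let $d_W$ denote the Wasserstein-1 distance.

**Proposition 4 (Asymptotic Normality).** *Suppose Assumptions 1 and 2 hold. There are $\delta_0,C>0$, depending only on $d$, with the following property. If $\delta\le\delta_0$, there is a nonrandom $V\le V^*$ such that, under $\Pi_2$,*
$$d_W\left(\frac{G(D)-N\theta}{\sqrt n},\ \mathcal N\Big(0,\frac Vn\Big)\right)\le C\Big(\frac{p\log n}n\Big)^{1/8},\qquad |\mathbb V_{\Pi_2}(G)-V|\le C\delta^{1/2}n.$$

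The variance $V$ is given in (A.5). It can be smaller than $V^*$, because the design implicitly fits a separate coefficient in each class. For $\chi=1$ and bounded outcomes, the proposition gives a cube design whose normal limit requires neither the conjecture nor the linearity assumption of DHV.

The gain from balancing can be estimated consistently. Let $s_j=\sum_{i:j\in\mathcal N_i}g_i$, which is observed, and set
$$\widehat m_c=\sum_{j\in I_c}\omega_j(D_j-\pi_j)s_j(D)\,a_j(D),\qquad \widehat\Gamma=\sum_c\widehat m_c'H_c^+\widehat m_c.$$
Let $\widehat V_0$ be any variance estimator with $\mathbb E_\mu\widehat V_0\ge\mathbb V_\mu(G)$ that is a sum of uniformly bounded terms. We require that each term involve a bounded number of coins, and each coin a bounded number of terms. One choice is the Efron–Stein bound $\widehat V_0=\sum_js_j^2$; see Park and Wager (2026) for related estimators. Put $\widehat V=\max(\widehat V_0-\widehat\Gamma,0)$.

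**Proposition 5 (Confidence Intervals).** *Suppose Assumptions 1 and 2 hold with $d$ fixed, and $p\log n/n\to0$. Under $\Pi_2$,*
$$V-o_P(n)\le\widehat V\le V^*+\big(\mathbb E_\mu\widehat V_0-\mathbb V_\mu(G)\big)+o_P(n).$$
*If $\liminf V/n>0$, the interval $\widehat\theta\pm\Phi^{-1}(1-\alpha/2)\widehat V^{1/2}/N$ covers $\theta$ with asymptotic probability at least $1-\alpha$.*

The estimated variance thus exceeds the oracle variance by no more than the slack that $\widehat V_0$ already has under the reference design.

## 5 Discussion

### 5.1 Interference of Unbounded Range

Suppose $G$ is within $\vartheta$ of an admissible $G_0$ at every assignment. Its bias is then at most $2\vartheta$, and its standard deviation exceeds that of $G_0$ by at most $\vartheta$. Consider a uniform version of the approximate neighborhood interference of Leung (2022), with exponential decay on a network of polynomial growth. Truncating at a radius of order $\log N$ gives $\vartheta\to0$, with $\chi$ and $k$ polylogarithmic. Proposition 2(i) then still allows $N/\operatorname{polylog}N$ covariates.

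### 5.2 Limitations and Open Questions

The finite-sample inequalities concern $\Pi_1$. The central limit theorem concerns $\Pi_2$ and requires bounded degree. Neither result covers the direction rules in existing cube software. We do not know whether the logarithms in Propositions 2 and 4 are needed. The sets $\mathcal N_i$ must be known, and the algorithms need the derivatives $\partial_jF(x)$, which are easy to compute for small neighborhoods or for exposures defined by counts. We report no numerical experiments.

## A Proofs of Propositions

Let $x_t$ be the successive states and $x^*$ the state before landing.

### A.1 Proof of Exact Exposure Probabilities and Balance (Proposition 1)

Each move has conditional mean zero and changes a single class, chosen before the move. In the preliminary phase, we condition on $Q$ and note that the decision to abort at $j$ does not use $Z_j$. Each move is also orthogonal to the gradients of the components of $F$. This follows from $\Omega A=0$ in the flight phase, and from $\tilde a_j-\widehat H_c\widehat H_c^+\tilde a_j=0$ in the preliminary phase.

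An admissible $f$ is affine along each move. Hence $f(x_t)$ is a martingale and $F(x_t)$ is constant. The number of moves is bounded, and the conditional mean of $f(D)$ at landing is $f(x^*)$. Thus $\mathbb Ef(D)=f(\pi)$. The indicator of any pattern on a set with at most one coin per class is admissible, which gives (i).

For (ii), $F(x^*)=F(\pi)$, and $D$ differs from $x^*$ in fewer than $2\chi p$ coordinates. ∎

### A.2 Proof of the Oracle Inequalities (Proposition 2)

For $S\subseteq\{1,\dots,n\}$, let $\partial_S=\prod_{j\in S}\partial_j$ and $v_S(x)=\prod_{j\in S}x_j(1-x_j)$. Let $P(x)=\sum_jx_j(1-x_j)$. The expansion $f(z)=\sum_S\partial_Sf(x)\prod_{j\in S}(z_j-x_j)$ is orthogonal under $\mathbb E_x$, so
$$\mathbb E_xf^2=\sum_Sv_S(x)(\partial_Sf(x))^2,\qquad \mathbb V_x(f)\le\sum_jx_j(1-x_j)\mathbb E_x(\partial_jf)^2\le L(f)^2P(x). \tag{A.1}$$

Let $\Omega_t$ be the conditional covariance of move $t$, and $m_t$ the corresponding value of $m$. The sequence $m_t$ is nonincreasing. By (1),
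$$\Omega_t\preceq(1+\varepsilon_t)\operatorname{diag}\Omega_t,\qquad \varepsilon_t=\frac p{m_t-p}\le\frac{2p}{m_t}\le1.$$
Move $t$ decreases $P$ by $\operatorname{tr}\Omega_t$ in conditional expectation.

**First step: the last coins.** Move $t$ changes $G$ with conditional variance $\nabla G'\Omega_t\nabla G\le2L^2\operatorname{tr}\Omega_t$. The landing has conditional variance at most $L^2P(x^*)$. These increments are orthogonal. From any state $x$ with at most $\nu$ unassigned coins, the remaining flight and landing therefore satisfy
$$\mathbb E\big[(G(D)-G(x))^2\mid x\big]\le2L^2P(x)\le\nu L^2/2. \tag{A.2}$$

**Second step: a potential.** Subtract a constant so that $R(\pi)=0$. Since $F(x_t)$ is constant, $G(x_t)-G(\pi)=R(x_t)$. For $\gamma\ge1$, define
$$\Psi_\gamma(x)=\sum_S\gamma^{|S|}v_S(x)(\partial_SR(x))^2\ \ge\ R(x)^2.$$
Consider a move in class $I$. By admissibility, the only sets that contribute are sets $S$ disjoint from $I$ and sets $S\cup\{j\}$ with $j\in I$. For $S$ disjoint from $I$, let $r_S=(\partial_{S\cup\{j\}}R(x))_{j\in I}$.

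The move leaves $v_S$ and $r_S$ unchanged. In expectation, it raises $(\partial_SR)^2$ by $r_S'\Omega_tr_S$ and lowers $v_{S\cup\{j\}}$ by $v_S\Omega_{t,jj}$. Hence
$$\mathbb E\big[\Psi_\gamma(x_{t+1})-\Psi_\gamma(x_t)\mid\text{past}\big]=\sum_{S\cap I=\emptyset}\gamma^{|S|}v_S\;r_S'(\Omega_t-\gamma\operatorname{diag}\Omega_t)r_S. \tag{A.3}$$

**Third step: part (i).** Let $\tau$ be the first time at which $m_t<p+p/\varepsilon$. It occurs no later than the end of the flight. Before $\tau$ we have $\varepsilon_t\le\varepsilon$, so $\Psi_{1+\varepsilon}$ is a supermartingale by (A.3). Since $R$ has degree at most $k$,
$$\mathbb ER(x_\tau)^2\le\Psi_{1+\varepsilon}(\pi)\le(1+\varepsilon)^k\mathbb V_\mu(R).$$
At most $2\chi p/\varepsilon$ coins are unassigned at time $\tau$. Orthogonality and (A.2) give the first claim.

For the second, take the best $\beta$ and $\varepsilon=\sqrt{\chi p/(kn)}$. Then $k\varepsilon\le1$, so $(1+\varepsilon)^k\le1+2k\varepsilon$. Conclude with $V^*\le\mathbb V_\mu(G)\le nL^2/4$.

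**Fourth step: parts (ii) and (iii).** Take $\gamma=1$. By (A.1) applied to $\partial_jR$, the drift (A.3) is at most
$$\varepsilon_t\sum_j\Omega_{t,jj}\,\mathbb E_{x_t}(\partial_jR)^2\le\varepsilon_tL(R)^2\operatorname{tr}\Omega_t.$$

Under the condition of (iii), each $\partial_lR$ depends on at most one coin per class. For $S\ne\emptyset$, the vector $r_S$ then has at most one nonzero entry, and its term in (A.3) vanishes. Put $B_R=\nabla R'(\operatorname{diag}\Omega_t)\nabla R$, and define $B_G$ likewise. Since $\Omega_tA=0$,
$$\nabla R'\Omega_t\nabla R=\nabla G'\Omega_t\nabla G\le(1+\varepsilon_t)\min(B_R,B_G)\le B_R+\varepsilon_tB_G.$$
In this case the drift is at most $\varepsilon_tL^2\operatorname{tr}\Omega_t$.

It remains to sum the drifts. Once $m_t\le m$, at most $\min(n,\chi m)$ coins are unassigned. Hence $\mathbb E\sum_t\mathbb 1\{m_t\le m\}\operatorname{tr}\Omega_t\le\min(n,\chi m)/4$. Writing $2p/m_t=\int_{m_t}^\infty2p\,m^{-2}dm$ gives
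$$\mathbb E\sum_t\varepsilon_t\operatorname{tr}\Omega_t\le\frac p2\int_{2p}^\infty\frac{\min(n,\chi m)}{m^2}\,dm\le\frac{\chi p\,\ell}2.$$
Finally, $\Psi_1(\pi)=\mathbb V_\mu(R)$, and
$$\mathbb V_{\Pi_1}(G)=\mathbb ER(x^*)^2+\mathbb E\mathbb V_{x^*}(G)\le\mathbb E\Psi_1(x^*)+\chi pL^2/2.$$
Both parts follow. ∎

### A.3 Proof of the Lower Bound (Proposition 3)

Let one outcome be the indicator of a given assignment of its household, and let all other outcomes be zero. As $w_i$ never vanishes, unbiasedness forces this assignment to have probability $2^{-\chi}$. The coins of each household are therefore independent and fair.

For $r\le p$, let $F_r$ be the sum of $4D_i-2$ over household $r$, so that $\mathbb V(F_r)=4\chi$. For $\sigma\in\{-1,1\}^p$, set $Y_i\equiv\sigma_r$ in household $r\le p$, and $Y_i\equiv0$ elsewhere. Then $G=\sigma'F$, $V^*=0$ and $L(G)=4$. The average of $\mathbb V(\sigma'F)$ over $\sigma$ is $4\chi p$, so some $\sigma$ attains at least this value. ∎

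### A.4 Proof of Asymptotic Normality (Proposition 4)

Below, $C$ denotes constants that depend only on $d$, and $\delta_0$ is sufficiently small. We have $k\le\chi\le d$, $|T_j|\le C$ and $L(G)\le C$. Moreover, $l\in T_j$ if and only if $j\in T_l$.

Each class adds at most $p/\eta$ coins of weight below one, besides the neighbors of earlier such coins. Hence $|J^c|\le Cp/\eta=C\delta n$.

We use Hoeffding's inequality and two further published results.

- (Tropp, 2012.) Let $X_j$ be independent, centered, symmetric $p\times p$ matrices with $\|X_j\|\le r$ and $\|\sum\mathbb EX_j^2\|\le\sigma^2$. Then $\mathbb P(\|\sum X_j\|\ge t)\le2p\exp\{-t^2/(2\sigma^2+2rt/3)\}$.
- (Ross, 2011, Section 3.2.) Let $X_j$ be centered functions of independent variables, each sharing arguments with fewer than $K$ others, and let $V=\mathbb V(\sum X_j)>0$. Then
$$d_W\Big(V^{-1/2}\sum X_j,\ \mathcal N(0,1)\Big)\le K^2V^{-3/2}\sum\mathbb E|X_j|^3+3K^{3/2}V^{-1}\Big(\sum\mathbb EX_j^4\Big)^{1/2}.$$

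**First step: the limiting variance.** For $j\in I_c$, put $y_j(z)=\partial_jG(z^{(c)})$ and $\xi_j=Z_j-\pi_j$. Revealing $Z$ class by class gives
$$G(Z)-G(\pi)=\sum_j\xi_jy_j(Z),$$
with orthogonal terms, and likewise for $F$. Therefore
$$\mathbb V_\mu(G-\beta'F)=\sum_jv_j\mathbb E(y_j-a_j'\beta)^2. \tag{A.4}$$
Let $m_c=\sum_{j\in I_c}\omega_jv_j\mathbb E[a_jy_j]$ and $b_c=H_c^+m_c$, and let $\rho_j=y_j-a_j'b_c$ for $j\in I_c$. Define
$$W=\sum_{j\in J}\xi_j\rho_j(Z),\qquad V=\mathbb V(W)=\sum_{j\in J}v_j\mathbb E\rho_j^2. \tag{A.5}$$
The vector $b_c$ minimizes $\sum_{j\in I_c}\omega_jv_j\mathbb E(y_j-a_j'b)^2$. With $\Gamma=\sum_cm_c'H_c^+m_c$, it follows from (A.4) that
$$V\le\sum_j\omega_jv_j\mathbb E\rho_j^2=\sum_j\omega_jv_j\mathbb Ey_j^2-\Gamma\le V^*\le Cn. \tag{A.6}$$
In particular, $\Gamma\le Cn$.

**Second step: uniform bounds.** Fix a class $c$, and consider only its coins of positive weight. Let $\mathcal A_c$ be the event that there is no abort before class $c$. It depends only on $Z$ and $Q$ on earlier classes. On $\mathcal A_c$, let $\tilde y_j=\partial_jG(x)$ at the start of class $c$, and let $\tilde\rho_j=\tilde y_j-\tilde a_j'b_c$.

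Call $j$ *touched* if $T_j$ contains a reserve coin of an earlier class. This has probability at most $C\delta$. All earlier-class coins in $T_j$ have weight one. So if $j$ is untouched, then $(\tilde a_j,\tilde y_j)=(a_j(Z),y_j(Z))$.

In all cases, $(\tilde a_j,\tilde y_j)$ is a convex combination of the values of $(a_j,y_j)$. Each of these values has $\mu$-probability at least $1/C$. Hence $\tilde a_j\tilde a_j'\preceq CM_j$, and $\tilde a_j$ lies in the range of $H_c$. Choose coordinates on this range in which $H_c$ is the identity. By (2),
$$\omega_j\|\tilde a_j\|^2\le C\eta,\qquad \sum_{j\in I_c}\omega_j\tilde a_j\tilde a_j'\preceq C\,\mathrm{Id},\qquad \tilde\rho_j^2\le C\,\mathbb E\rho_j^2. \tag{A.7}$$
The same bounds hold for $a_j(z)$ and $\rho_j(z)$ at every $z$.

**Third step: aborting is unlikely.** Let
$$X_l=\mathbb 1\{l\in Q,\ l\text{ untouched}\}\,\omega_lv_l\,a_l(Z)a_l(Z)'.$$
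On $\mathcal A_c$, we have $\widehat H_c\succeq\sum_{l\in I_c}X_l$. Moreover,
$$\sum\mathbb EX_l\succeq\tfrac\delta2\,\mathrm{Id},\qquad\|X_l\|\le C\eta,\qquad\sum\mathbb EX_l^2\preceq C\eta\delta\,\mathrm{Id}.$$
Split the indices into at most $C$ families, within each of which the sets $T_l$ are disjoint. The $X_l$ are independent within a family. Applying Tropp's inequality to each family shows that $\mathcal B_c=\mathcal A_c\cap\{\widehat H_c\succeq\frac\delta4\mathrm{Id}\}$ satisfies
$$\mathbb P(\mathcal A_c\setminus\mathcal B_c)\le Cp\,e^{-\delta/(C\eta)}.$$

On $\mathcal B_c$ the range condition holds. For each $l\in Q\cap I_c$, (A.7) gives
$$\sum_{j\in(J\setminus Q)\cap I_c}\kappa_{lj}^2\le C\eta/\delta^2=C\delta/\log n.$$
In particular, $|\kappa_{lj}|\le1/(2d)$. Given $Q$ and the earlier classes, the $\xi_j$, $j\in I_c$, are independent. By Hoeffding's inequality and a union bound, all partial sums of $\sum_j\kappa_{lj}\xi_j$, for all $l$, stay within $1/(2d)$, except with probability $2n^{2-1/(C\delta)}$. When they do, both candidate points lie in the cube at every move.

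Let $\mathcal G$ be the event that all $\mathcal B_c$ occur and there is no abort. We have shown that $\mathbb P(\mathcal G)\ge1-n^{-3}$.

**Fourth step: coupling.** On $\mathcal G$, the moves in class $c$ change $G$ by
$$\sum_{j\in(J\setminus Q)\cap I_c}\xi_j\big(\tilde\rho_j-\tilde a_j'\widehat H_c^{-1}h\big),\qquad h=\sum_{l\in Q\cap I_c}h_l,\qquad h_l=\omega_lv_l\tilde a_l\tilde\rho_l.$$
Define $\Delta_c$ on $\mathcal B_c$ as this expression minus $\sum_{j\in J\cap I_c}\xi_j\rho_j(Z)$. Condition on $Q$ and the earlier classes, and use (A.6) and (A.7):
$$\mathbb E[\mathbb 1_{\mathcal B_c}\Delta_c^2]\le C\sum_{j\in J\cap I_c}\mathbb P(j\in Q\text{ or }j\text{ touched})\,\mathbb E\rho_j^2+\frac C{\delta^2}\mathbb E[\mathbb 1_{\mathcal A_c}\|h\|^2].$$
The first term is at most $C\delta n$. For the second, $Q\cap I_c$ is independent of the earlier classes, so
$$\mathbb E[\mathbb 1_{\mathcal A_c}\|h\|^2]\le\delta^2\,\mathbb E\Big[\mathbb 1_{\mathcal A_c}\Big\|\sum_{l\in I_c}h_l\Big\|^2\Big]+\delta\,\mathbb E\Big[\mathbb 1_{\mathcal A_c}\sum_{l\in I_c}\|h_l\|^2\Big].$$
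The last expectation is at most $C\eta n$.

Now let $h_l^0=\omega_lv_la_l(Z)\rho_l(Z)$. By the definition of $b_c$, the sum $\sum_lh_l^0$ has mean zero. Each term is independent of all but $C$ others, so $\mathbb E\|\sum_lh_l^0\|^2\le C\eta n$. Also, $h_l=h_l^0$ unless $l$ is touched. The last two bounds in (A.7) give
$$\Big\|\sum_l(h_l-h_l^0)\Big\|^2\le C\sum_{l\text{ touched}}\omega_l\mathbb E\rho_l^2,$$
whose expectation is at most $C\delta n$. Since $\eta\le\delta^2$, we obtain $\mathbb E[\mathbb 1_{\mathcal B_c}\Delta_c^2]\le C\delta n$.

On $\mathcal G$, only coins of $Q\cup J^c$ are unassigned after the preliminary phase. By (A.2), the remaining phases contribute at most $C\delta n$ in mean square. Off $\mathcal G$, we use $|G(D)-G(\pi)|\le Cn$ and $|W|\le Cn$; the latter follows from (A.6) and (A.7). Altogether,
$$\mathbb E\big(G(D)-N\theta-W\big)^2\le C\delta n. \tag{A.8}$$
As $V\le Cn$, this proves the claim on the variance.

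**Fifth step: normal approximation.** For $j\in J\cap I_c$, we have $(a_j'b_c)^2\le C\eta\,b_c'H_cb_c\le C\eta n$. Hence $|\xi_j\rho_j|\le C(1+\sqrt{\eta n})$. The second moments of these terms sum to $V$, and each term depends only on the coins in $T_j$. Ross's inequality gives
$$d_W\big(W,\mathcal N(0,V)\big)\le C(1+\sqrt{\eta n}),$$
which is trivially true if $V=0$. Divide by $\sqrt n$ and combine with (A.8), using $n^{-1/2}+\sqrt\eta\le2\sqrt\delta$. ∎

### A.5 Proof of the Confidence Intervals (Proposition 5)

The terms of $G$ that do not involve coin $j$ are independent of $\xi_j$. Therefore
$$\mathbb E[\xi_js_j(Z)\mid\text{earlier classes}]=v_jy_j(Z).$$
By the Cauchy–Schwarz inequality and (A.4), $\sum_j\mathbb E_\mu s_j^2\ge\mathbb V_\mu(G)$, as claimed in Section 4.3. The identity also shows that $\widehat m_c$, evaluated at $Z$, has mean $m_c$.

Work in the coordinates of (A.7). Since $s_j$ is bounded and the terms are locally dependent,
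$$\mathbb E\|\widehat m_c(Z)-m_c\|^2\le C\sum_{j\in I_c}\omega_j\operatorname{tr}M_j\le Cp.$$
On $\mathcal G$, the vectors $D$ and $Z$ agree outside $Q\cup J^c$. By the second bound in (A.7), $\|\widehat m_c(D)-\widehat m_c(Z)\|^2$ is then at most $C|Q\cup J^c|$. It is always at most $Cn$.

Hence $\mathbb E\|\widehat m_c(D)-m_c\|^2\le C\delta n$. As $\|m_c\|^2\le Cn$, we get $\widehat\Gamma=\Gamma+o_P(n)$. The same coupling and Chebyshev's inequality give $\widehat V_0(D)=\mathbb E_\mu\widehat V_0+o_P(n)$.

Since $|y_j|\le C$ and $|J^c|\le C\delta n$, equation (A.4) yields
$$0\le\mathbb V_\mu(G)-\sum_j\omega_jv_j\mathbb Ey_j^2\le C\delta n.$$
Together with (A.6), this gives $V\le\mathbb V_\mu(G)-\Gamma\le V^*+C\delta n$. The bounds on $\widehat V$ follow, and coverage follows from Proposition 4. ∎

## B Lemmas for the Cube Method

The first lemma is a form of a result of Bansal and Garg (2017). The second extends the reweighting theorem of Cohen et al. (2015) from vectors to matrices. We prove both.

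**Lemma B.1 (Flight Directions).** *For every $m\times p$ matrix $A$ with $m>p$, the system (1) has a solution.*

*Proof.* Let $\gamma=m/(m-p)$. Let $\Omega$ range over the positive semidefinite matrices of trace one with $\Omega A=0$. Let $M$ range over all positive semidefinite matrices of trace one. We must show that
$$\max_\Omega\min_M\ \langle M,\gamma\operatorname{diag}\Omega-\Omega\rangle\ge0.$$
By the minimax theorem, it suffices to find a suitable $\Omega$ for each $M$. By continuity, we may assume that $\Lambda=\operatorname{diag}M$ is invertible.

The matrix $\Lambda^{-1/2}M\Lambda^{-1/2}$ is positive semidefinite with trace $m$. The subspace $\Lambda^{1/2}\ker A'$ has dimension at least $m-p$, so it contains a vector with Rayleigh quotient at most $\gamma$. Equivalently, some unit vector $u\in\ker A'$ satisfies $u'Mu\le\gamma\,u'\Lambda u$. Take $\Omega=uu'$. ∎

**Lemma B.2 (Leverage-Reducing Weights).** *Let $M_1,\dots,M_m$ be positive semidefinite $p\times p$ matrices, and let $\eta>0$. There are weights $\omega_j\in[0,1]$, at most $p/\eta$ of them below one, such that $H=\sum_j\omega_jM_j$ satisfies $\omega_j\operatorname{tr}(H^+M_j)\le\eta$ for all $j$.*

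*Proof.* For $\tau>0$, let $H_\tau=\tau\,\mathrm{Id}+\sum_j\omega_jM_j$. Minimize $\log\det H_\tau-\eta\sum_j\log\omega_j$ over $(0,1]^m$. A minimizer exists because the objective tends to infinity when a weight tends to zero.

The first-order conditions give $\omega_j\operatorname{tr}(H_\tau^{-1}M_j)\le\eta$, with equality when $\omega_j<1$. The left-hand sides sum to at most $p$, so at most $p/\eta$ weights are below one.

Let $\tau\to0$ along a sequence on which the weights converge and the set of weights equal to one is constant. Write $M_j=\sum_qr_qr_q'$. For every choice of vectors $b_q$,
$$\sum_q\big(2\sqrt{\omega_j}\,r_q'b_q-b_q'H_\tau b_q\big)\le\omega_j\operatorname{tr}(H_\tau^{-1}M_j)\le\eta.$$
Pass to the limit in the left-hand side, and then take $b_q=\sqrt{\omega_j}\,H^+r_q$. This gives $\omega_j\operatorname{tr}(H^+M_j)\le\eta$. ∎
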